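\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the edge bound for graphs\\
without cycles of length $0$ modulo $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gy\H{o}ri, Li, Salia, Tompkins, Varga and Zhu showed that an $n$-vertex graph
with no cycle of length $0\bmod 4$ has at most
$\lfloor\frac{19}{12}(n-1)\rfloor$ edges, and that this is sharp.
We give a short, self-contained proof. The same argument yields the bound
$\lfloor\frac{3n-1}{2}\rfloor$ of Chu, Park and Ryu for $2$-connected graphs.
\end{abstract}

\section{Introduction}

How many edges can an $n$-vertex graph have if none of its cycles has length
$\ell\bmod k$? When this residue class has only odd members, complete bipartite
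graphs show that the answer is quadratic in $n$. In all other cases it is at
most linear, as Burr and Erd\H{o}s conjectured~\cite{Erdos} and Bollob\'as
proved~\cite{Bollobas}. Write $c_{\ell,k}$ for the best constant in the linear
bound. Sudakov and Verstra\"ete~\cite{SV} expressed $c_{\ell,k}$, for
$3\le\ell<k$ and up to a constant factor, in terms of the Tur\'an number of
$C_\ell$. Exact values are scarce. They include the classical
$c_{0,2}=\frac32$, as well as $c_{0,3}=2$ (Chen and Saito~\cite{CS}) and
$c_{2,4}=\frac52$ (Gao, Li, Ma and Xie~\cite{GLMX}).

For cycles of length $0\bmod 4$, Dean, Lesniak and Saito~\cite{DLS} obtained
$c_{0,4}\le2$. The problem was settled by Gy\H{o}ri, Li, Salia, Tompkins, Varga
and Zhu, who proved the following sharp bound.

\begin{theorem}[\cite{GLSTVZ}]\label{ThMain}
Every $n$-vertex graph with more than $\lfloor\frac{19}{12}(n-1)\rfloor$ edges
has a cycle of length $0\bmod 4$.
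\end{theorem}

The longest part of their proof classifies the minimal pieces that can be split
off by two vertices, and it rests on a series of lemmas about bridges of even
cycles. Chu, Park and Ryu~\cite{CPR} later proved the bound
$\lfloor\frac{3n-1}{2}\rfloor$ for $2$-connected graphs, using lemmas
of~\cite{GLSTVZ} and an analysis of two-terminal graphs on up to nine vertices.
Hu and Zhang~\cite{HZ} described the extremal graphs for both bounds, again with
a classification of minimal pieces.

We prove both bounds at once, without such a classification. For a graph $G$
with $n(G)$ vertices and $e(G)$ edges, define its \emph{excess} by
\[
  \eps(G)=2e(G)-3\bigl(n(G)-1\bigr).
\]

\begin{theorem}\label{ThBlock}
If $G$ is a $2$-connected $n$-vertex graph with no cycle of length $0\bmod 4$,
then $\eps(G)\le\min\{2,\frac{n-1}{6}\}$.
\end{theorem}

The inequality $\eps(G)\le2$ is the theorem of~\cite{CPR}, and
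$\eps(G)\le\frac{n-1}{6}$ is a restatement of $e(G)\le\frac{19}{12}(n-1)$.
So only the proof is new. Its main point is that one estimate can be used twice.
If no two vertices split $G$ into two parts that both contain a cycle, then
$\eps(G)\le0$ (Lemma~\ref{LeNoLobe}). Otherwise we close up a minimal part with
a path of length at most $3$ and apply the same lemma to the result. This bounds
the size of the part without determining it. The rest of $G$ is a ladder, whose
rungs we count by their positions modulo $4$. We also replace the case analysis
for planarity by a parity count in the cycle space. The only outside tools are
Menger's theorem, Kuratowski's theorem, Euler's formula and other textbook
facts~\cite{Diestel}.

Several ingredients come from earlier work. From~\cite{GLSTVZ} we take the plan
of proving planarity and counting short faces, the statements of
Lemmas~\ref{LePlanar} and~\ref{LeBipartite}, the parity arguments for theta
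graphs and pairs of odd cycles, and the study of two minimal parts joined by a
shortest pair of paths. Replacing a bipartite part by a path, and identifying
the two terminals of a part, are devices used in~\cite{CPR}. The face bounds
$f_3\le1$ and $f_5\le4$ in the proof of Lemma~\ref{LeNoLobe} were obtained by
Choi, Chu, Kim and Park~\cite{CCKP} for a minimal counterexample to a different
statement, with the help of lemmas from~\cite{GLSTVZ,CPR}; we derive them
directly. The graphs showing that Theorem~\ref{ThMain} is sharp are recalled in
Section~\ref{SecExtremal}.

\section{Some preliminaries}

Graphs are finite and simple unless called multigraphs. We call a graph
\emph{free} if it has no cycle of length $0\bmod 4$. All congruences are
modulo~$4$. The length of a path or cycle $P$ is $|P|$, and $P[u,v]$ is its
segment from $u$ to $v$. A path from a subgraph $X$ to a subgraph $Y$ meets $X$
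only in its first vertex and $Y$ only in its last; it may be a single common
vertex. Disjoint means vertex-disjoint. We use the following observation
repeatedly.
\begin{equation}\label{EqThree}
  \text{If a free graph has cycles of lengths $c$, $c+1$, $c+2$ modulo $4$,
  then $c\equiv1$.}
\end{equation}

\begin{lemma}\label{LePlanar}
Every free graph is planar.
\end{lemma}

\begin{proof}
Consider a graph whose cycle space has dimension at least $4$. The members of
the cycle space that have an even number of edges form a subspace $U$ of
dimension at least $3$. Each edge lies in none or exactly half of the members of
$U$, so their sizes add up to a multiple of $4$. Hence an even number of them
have size $2\bmod 4$, and therefore an even number have size $0\bmod 4$. One of
the latter is the empty set. Thus \emph{the number of nonempty members of the
cycle space with size $0\bmod 4$ is odd}.

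The cycle space of a subdivision of $K_{3,3}$ has dimension $4$, and all its
nonempty members are cycles. So such a subdivision is not free.

Suppose that a subdivision of $K_5$ is free, and fix a vertex $v$ of $K_5$. Let
$M_1,M_2,M_3$ be the perfect matchings of $K_5-v$, and let $B_i$ be the
subdivision of the graph formed by $M_i$ and the four edges at $v$. For
$\{i,j,k\}=\{1,2,3\}$, the graph $K_5-M_k$ is a wheel. The cycle space of its
subdivision has dimension $4$, and the only nonempty members that are not cycles
are $B_i$ and $B_j$. So exactly one of $B_i,B_j$ has size $0\bmod 4$. This
cannot hold for all three pairs $\{i,j\}$. Kuratowski's theorem finishes the
proof.
\end{proof}

\begin{lemma}\label{LeBipartite}
A free bipartite graph on $n\ge4$ vertices has at most $\frac32(n-2)$ edges.
\end{lemma}

\begin{proof}
The graph is planar and has no cycle shorter than $6$. If it has a cycle, apply
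Euler's formula. A forest has at most $n-1\le\frac32(n-2)$ edges.
\end{proof}

Let $G$ be $2$-connected and let $K$ be a subgraph without isolated vertices.
The \emph{terminals} of $K$ are its vertices that are incident with an edge
outside $K$. If $K$ has exactly two terminals, then by $2$-connectivity its
blocks form a chain from one terminal to the other. We call such a $K$ a
\emph{lobe} if both $E(K)$ and $E(G)\setminus E(K)$ contain a cycle. The edges
outside a lobe form another lobe, and a block of a lobe that contains a cycle is
itself a lobe. Consequently, \emph{minimal lobes are $2$-connected, and a graph
with a lobe has two edge-disjoint minimal lobes}. Here minimal refers to
inclusion.

\begin{lemma}\label{LeNoLobe}
If $G$ is $2$-connected and free and has no lobe, then $\eps(G)\le0$.
\end{lemma}

\begin{proof}
Put $n=n(G)$. If $e(G)=n$, then $\eps(G)=3-n\le0$. If $e(G)=n+1$, then $n\ge5$
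since there is no $4$-cycle, and $\eps(G)=5-n\le0$. So let $e(G)\ge n+2$.
Suppressing the vertices of degree $2$ gives a loopless multigraph $G_0$ with
minimum degree at least $3$ and at least four edges. Whenever the edges of $G$
are split into two parts sharing just two vertices, one part is acyclic, hence a
path, and so becomes a single edge of $G_0$. Therefore $G_0$ has no parallel
edges and no $2$-cut, that is, $G_0$ is simple and $3$-connected. By Menger's
theorem in $G_0$, any two cycles of $G$ are joined by three disjoint paths. Fix
a plane embedding of $G$, using Lemma~\ref{LePlanar}.

Two vertices of a triangle or a $5$-cycle divide it into arcs of lengths $b$ and
$b+1$ modulo $4$, where $b=1$ for a triangle and $b\in\{0,2\}$ for a $5$-cycle.

\setcounter{claim}{0}
\begin{claim}\label{ClMeet}
Any two $5$-cycles of $G$ meet, and $G$ has at most one triangle.
\end{claim}

\begin{proof}
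Take two $5$-cycles or two triangles, joined by disjoint paths of lengths
$p_1\le p_2\le p_3$. If the two cycles are disjoint, then any two of the paths
lie on cycles of lengths $c,c+1,c+2$ modulo $4$, where $c=p_i+p_j+b+b'$ and
$b+b'$ is even. By~\eqref{EqThree}, all three sums $p_i+p_j$ are odd, which is
impossible.

Two triangles that meet share exactly one vertex, as there is no $4$-cycle. Then
$p_1=0$, and for $i=2,3$ there are cycles of lengths $p_i+2,p_i+3,p_i+4$. Hence
$p_2\equiv p_3\equiv3$. These two paths and one edge of each triangle form a
cycle of length $p_2+p_3+2\equiv0$, a contradiction.
\end{proof}

\begin{claim}\label{ClWheel}
No vertex lies on four $5$-faces.
\end{claim}

\begin{proof}
Suppose that $v$ lies on $5$-faces $F_1,F_2,F_3,F_4$ in this cyclic order, with
indices modulo $4$. Since $G_0-v$ is $2$-connected, the faces at $v$ form a
subdivided wheel, with a rim cycle $W$ and spokes from $v$ to distinct vertices
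of $W$. Orient $W$ so that the $F_i$ meet it in arcs $W[s_i,t_i]$ that occur in
this order. Possibly $t_i=s_{i+1}$.

Let $j\in\{i+2,i+3\}$. We show that $Z=W[t_i,s_j]$ has odd length. Follow $Z$,
then either arc of $F_j$ from $s_j$ to $v$, then either arc of $F_i$ from $v$ to
$t_i$. These four closed walks have lengths $c,c+1,c+2$ modulo $4$, where
$c-|Z|$ is even. All four are cycles, with one exception: if $F_j$ and $F_i$
share a spoke $S$, then one walk consists of $W$ and two traversals of $S$. In
that case $F_i\cup F_j$ contains a cycle of length $10-2|S|$, so $|S|$ is even,
and the length of the exceptional walk is congruent to $|W|$.
Thus~\eqref{EqThree} applies in all cases, and $|Z|$ is odd.

Comparing $j=i+2$ with $j=i+3$, we see that $W[s_{i+2},s_{i+3}]$ has even length
for every $i$. Two of the spokes ending at $s_1,s_2,s_3$ have lengths of the
same parity. Their ends on $W$ are therefore joined by three internally disjoint
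paths of even length, one through $v$ and two along $W$. Two of these lengths
are congruent, and the corresponding paths form a cycle of length $0\bmod 4$.
\end{proof}

It follows that there are at most four $5$-faces, by the standard argument that
$3$-map graphs are planar (see~\cite{CGP}). Indeed, suppose there are five.
Place a point inside each and join it to the vertices of its face. In this new
plane graph every vertex of $G$ has degree at most $3$ by Claim~\ref{ClWheel},
so it can be removed and its neighbors joined pairwise without creating
crossings. By Claim~\ref{ClMeet}, the resulting plane multigraph contains $K_5$,
which is impossible.

Writing $f_i$ for the number of $i$-faces, we have $f_3\le1$, $f_4=0$ and
$f_5\le4$. Euler's formula gives
\[
  2\eps(G)+6=4e(G)-6n+12=\sum_i(6-i)f_i\le3f_3+f_5\le7 .
\]
Since $\eps(G)$ is an integer, $\eps(G)\le0$.
\end{proof}

\section{Proof of Theorem~\ref{ThMain}}

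Theorem~\ref{ThBlock} says in particular that every $2$-connected block $B$ of a
free graph $G$ satisfies $e(B)\le\frac{19}{12}(n(B)-1)$. So does a block that is
a single edge or vertex. As $\sum_B(n(B)-1)\le n(G)-1$, summing over the blocks
gives Theorem~\ref{ThMain}.

It remains to prove Theorem~\ref{ThBlock}. Let $G$ be a counterexample of
smallest order $n$. Then $\eps(G)\ge1$, and every $2$-connected free graph of
smaller order has smaller excess. By Lemma~\ref{LeNoLobe}, $G$ has two
edge-disjoint minimal lobes $K_1,K_2$. Let $x_i,y_i$ be the terminals of $K_i$,
and let $k_i=n(K_i)-2$. Note that adding a new path of length $r$ between two
vertices of a graph changes its excess by $3-r$.

\setcounter{claim}{0}
\begin{claim}\label{ClOdd}
Neither $K_1$ nor $K_2$ is bipartite.
\end{claim}

\begin{proof}
Suppose that $K_i$ is bipartite. It is $2$-connected and free, so $k_i\ge4$, and
$2e(K_i)\le3k_i$ by Lemma~\ref{LeBipartite}. On a cycle of $K_i$ through $x_i$
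and $y_i$, one of the two arcs between them has length congruent to some
$r\in\{1,2,3\}$. Delete the edges and the non-terminal vertices of $K_i$, and
add a new $(x_i,y_i)$-path of length $r$, unless $r=1$ and the edge $x_iy_i$ is
still present. Neither step decreases the excess. The resulting graph is
$2$-connected, free and smaller than $G$, a contradiction.
\end{proof}

Joining $x_i,y_i$ to an odd cycle of $K_i$ by two disjoint paths, we find
$(x_i,y_i)$-paths of both parities in $K_i$. An even and an odd residue are
consecutive modulo $4$, so there is $a_i\in\{0,1,2,3\}$ such that $K_i$ has
$(x_i,y_i)$-paths of lengths $a_i$ and $a_i+1$ modulo $4$.

Choose two disjoint paths $P,Q$ from $K_1$ to $K_2$ with $\ell=|P|+|Q|$ minimum.
They run between terminals, say $P$ from $x_1$ to $x_2$ and $Q$ from $y_1$ to
$y_2$. By~\eqref{EqThree},
\begin{equation}\label{EqSum}
  a_1+a_2+\ell\equiv1 ,
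\end{equation}
and the same holds for the total length of any other two disjoint paths from
$K_1$ to $K_2$. If $K_1$ has an $(x_1,y_1)$-path of length $p$, then neither
$p+\ell+a_2$ nor $p+\ell+a_2+1$ is divisible by $4$. By~\eqref{EqSum} and
symmetry,
\begin{equation}\label{EqType}
  \text{every $(x_i,y_i)$-path in $K_i$ has length $a_i$ or $a_i+1$ modulo $4$.}
\end{equation}

Let $K_i^-$ be $K_i$ without the edge $x_iy_i$, if it has one, and put
$w_i=2e(K_i^-)-3k_i$. Define two functions on the residues modulo $4$:
\[
\begin{array}{c|rrrr}
  a    & 0 & 1 & 2  & 3\\ \hline
  r(a) & 1 & 1 & 3  & 2\\
  g(a) & 1 & 0 & -1 & 0
\end{array}
\]

\begin{claim}\label{ClLobe}
$w_i\le r(a_i)$ for $i=1,2$.
\end{claim}

\begin{proof}
Form $K^+$ from $K_i^-$ by adding a new $(x_i,y_i)$-path $R$ of length $r(a_i)$.
If $x_iy_i\in E(K_i)$, then $a_i\in\{0,1\}$ by~\eqref{EqType}, and $K^+=K_i$. In
all cases $K^+$ contains $K_i$ and is $2$-connected. It is free
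by~\eqref{EqType}, because $a+r(a)\equiv1$ or $2$ for every $a$.

Suppose that $K^+$ has a lobe. Then it has two edge-disjoint $2$-connected lobes
$A,B$. Each contains all or none of the edges of $R$, so we may assume that $A$
contains none. Then $A\subseteq K_i$, and $A\ne K_i$ because $B$ has an edge
outside $R$. Every terminal of $A$ in $G$ is also a terminal of $A$ in $K^+$,
since $x_i$ and $y_i$ are incident with edges of $R$. Thus $A$ is a lobe of $G$,
contrary to the minimality of $K_i$.

Lemma~\ref{LeNoLobe} now gives $w_i-r(a_i)=\eps(K^+)\le0$.
\end{proof}

Let $H=K_1\cup K_2\cup P\cup Q$, which is $2$-connected. For $u\in V(P)$ and
$v\in V(Q)$, the \emph{position} of the pair $u,v$ is
$|P[x_1,u]|+|Q[y_1,v]|$. It lies in $\{0,1,\dots,\ell\}$.

\begin{claim}\label{ClSpanning}
$V(G)=V(H)$.
\end{claim}

\begin{proof}
An \emph{ear} is a nontrivial path with both ends on $P\cup Q$ and with no edge
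or internal vertex in $H$. We first show that every ear $S$ has odd length. Let
$u,v$ be its ends. If both lie on $P$, then replacing $P[u,v]$ by $S$
preserves~\eqref{EqSum}, so $|S|\equiv|P[u,v]|$. The cycle $S\cup P[u,v]$ then
has length congruent to $2|S|$, so $|S|$ is odd. The same holds for $Q$. If
$u\in V(P)$ and $v\in V(Q)$ have position $t$, then closing $S$ through $K_1$
and through $K_2$ shows that each of
\[
  a_1+t+|S| \qquad\text{and}\qquad a_2+\ell-t+|S|
\]
is $1$ or $2$ modulo $4$. Their sum is thus not $1$ modulo $4$. It is congruent
to $1+2|S|$ by~\eqref{EqSum}, so again $|S|$ is odd.

Let $D$ be a component of $G-V(H)$. Its neighbors lie on $P\cup Q$. If there are
three of them, then some vertex of $D$ is joined to them by three internally
disjoint paths through $D$, and two of these form an even ear. So $D$ has
exactly two neighbors $u,v$, and $n(D)\ge2$ as there is no ear of length $2$.
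Let $D'$ consist of $D$ and the edges from $D$ to $u$ and $v$. An odd cycle in
$D'$, joined to $u,v$ by two disjoint paths, would give ears of both parities.
Hence $D'$ is bipartite, and $2e(D')\le3n(D)$ by Lemma~\ref{LeBipartite}.

Deleting all such components therefore does not decrease the excess. It leaves
the $2$-connected graph $G[V(H)]$, which must be $G$ by minimality.
\end{proof}

A \emph{rung} is an edge of $G$ between $P$ and $Q$. Let $m$ be the number of
rungs. The minimality of $\ell$ implies that $P$ and $Q$ have no chords. So by
Claim~\ref{ClSpanning},
\begin{equation}\label{EqCount}
  n=k_1+k_2+\ell+2,\qquad e(G)=e(K_1^-)+e(K_2^-)+\ell+m .
\end{equation}

\begin{claim}\label{ClRungs}
$2m\le\ell+1+g(a_1)+g(a_2)$.
\end{claim}

\begin{proof}
Distinct rungs have distinct positions. Otherwise there are rungs $uv$ and
$u'v'$ such that, for some $s\ge1$, the vertex $u'$ comes $s$ steps after $u$ on
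$P$ and $v'$ comes $s$ steps before $v$ on $Q$. If $s=1$, then $uvv'u'u$ is a
$4$-cycle. If $s\ge2$, then $P[x_1,u]\cup uv\cup Q[v,y_2]$ and
$Q[y_1,v']\cup v'u'\cup P[u',x_2]$ are disjoint paths from $K_1$ to $K_2$ of
total length $\ell-2s+2<\ell$. Both cases are impossible.

The position $t$ of a rung satisfies $a_1+t\equiv0$ or $1$. For the rung
$x_1y_1$, if it belongs to $K_1$, this follows from~\eqref{EqType}. Any other
rung closes up through $K_1$ to cycles of lengths $a_1+t+1$ and $a_1+t+2$ modulo
$4$, which gives the same conclusion.

Now $1+g(s)-g(s+1)$ equals $2$ for $s\equiv0,1$ and equals $0$ for $s\equiv2,3$.
Therefore
\[
  2m\le\sum_{s=a_1}^{a_1+\ell}\bigl(1+g(s)-g(s+1)\bigr)
   =\ell+1+g(a_1)-g(a_1+\ell+1).
\]
Finally, $g(a_1+\ell+1)=g(2-a_2)=-g(a_2)$ by~\eqref{EqSum}.
\end{proof}

From~\eqref{EqCount} and Claim~\ref{ClRungs} we obtain
\begin{equation}\label{EqFinal}
  \eps(G)=w_1+w_2+2m-\ell-3
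  \le\bigl(w_1+g(a_1)\bigr)+\bigl(w_2+g(a_2)\bigr)-2 .
\end{equation}
The values of $r+g$ are $2,1,2,2$. By Claim~\ref{ClLobe}, each of the two
brackets is at most $2$, and hence $\eps(G)\le2$.

It is left to exclude small $n$. Call $K_i$ \emph{tight} if $w_i+g(a_i)=2$; this
means that $w_i=r(a_i)$ and $a_i\ne1$. A tight lobe has $k_i\ge4$. Indeed, the
only $2$-connected free graphs on at most five vertices are the triangle and the
$5$-cycle. A triangle has $a_i=1$. A $5$-cycle has $w_i=-1$ if its terminals are
adjacent, and $w_i=1$, $a_i=2$ otherwise.

Since $\eps(G)\ge1$, at least one of the two lobes is tight
by~\eqref{EqFinal}, and so $n\ge4+1+2=7$. As $G$ is a counterexample, we must
have $\eps(G)=2$ and $n\le12$. Then both lobes are tight, so $n\ge10$. Also $n$
is odd, because $\eps(G)$ is even. Thus $n=11$ and $k_1+k_2+\ell=9$, and we may
assume that $k_1=4$.

If a tight lobe has $k_i=4$, then $r(a_i)=w_i$ is even, so $a_i=3$. Hence
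$a_1=3$, and $a_2+\ell\equiv2$ by~\eqref{EqSum}. This rules out $k_2=4$,
$\ell=1$. So $k_2=5$, $\ell=0$, $a_2=2$ and $w_2=3$. Thus $K_2$ has seven
vertices and nine edges, and by~\eqref{EqType} it has no $(x_2,y_2)$-path of
length $1$ or $4$. Its terminals have at most one common neighbor. Identifying
them, and merging the double edge if one arises, gives a graph with six
vertices, at least eight edges and no $4$-cycle. This graph is free, and
Theorem~\ref{ThBlock} holds for its $2$-connected blocks by the minimality of
$G$. So it has at most $\lfloor\frac{19}{12}\cdot5\rfloor=7$ edges. This
contradiction proves Theorem~\ref{ThBlock}, and with it
Theorem~\ref{ThMain}.\qed

\section{Extremal graphs}\label{SecExtremal}

For completeness we recall the construction of~\cite{GLSTVZ}. Let $T(x,y)$ be
the $6$-cycle $xuu'yv'vx$ together with the chord $uv$. Its cycles have lengths
$3,5,6$, and its $(x,y)$-paths have lengths $3,4$.

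The graph $L_8$ arises from $T(x,y)$ by adding two vertices $p,q$ and the edges
$xp,xq,pq,py$. It has $8$ vertices and $11$ edges, and its cycles have lengths
$3,5,6,7$. The graph $L_{13}$ arises from disjoint copies $T(x_1,y_1)$ and
$T(x_2,y_2)$ by adding the edge $y_1y_2$ and a vertex adjacent to
$x_1,y_1,x_2,y_2$. It has $13$ vertices and $19$ edges. Its cycles that use
edges of both copies have lengths $9,10,11$, and the others have lengths
$3,5,6,7$. So both graphs are free.

Write $n-1=12q+s$ with $0\le s\le11$. Build a connected $n$-vertex graph from
$q$ blocks $L_{13}$, one block $L_8$ if $s\ge7$, as many triangles as the
remaining vertices allow, and at most one single edge. This graph is free. For
$s=0,1,\dots,11$ its number of edges exceeds $19q$ by
\[
  0,\ 1,\ 3,\ 4,\ 6,\ 7,\ 9,\ 11,\ 12,\ 14,\ 15,\ 17,
\]
respectively, and these are the values of $\lfloor\frac{19}{12}s\rfloor$. Hence
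the bound in Theorem~\ref{ThMain} is attained for every $n$.

\end{document}
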